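\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate,hyperref}
\usepackage[top=20mm,bottom=20mm,left=22mm,right=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ch}{\mathcal C}
\newcommand{\bCh}{\overline{\mathcal C}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\pO}{\partial\Omega}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\size}{size}

\begin{document}

\title[Poisson representations in rough domains]
{The domains in which Dunkl harmonic functions satisfying a Carleson condition are Poisson integrals}
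\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider open sets with interior corkscrews and Ahlfors regular boundary. We prove that the Poisson integral is an isomorphism from $\BMO$ onto the space of harmonic functions satisfying a Carleson condition if and only if the boundary is uniformly rectifiable and the set satisfies the weak local John condition and a weak $1$-Poincar\'e inequality. The theorem is proved for the Dunkl Laplacian of any finite root system, on invariant sets whose weighted surface measure is also regular. The Poincar\'e inequality is then required only in a Weyl chamber. For the ordinary Laplacian, it follows that among sets with interior and exterior corkscrews the theorem of Fabes, Johnson, and Neri characterizes chord-arc domains.
\end{abstract}

\maketitle

\section{Introduction}

For a harmonic function $u$ in the upper half-space, $t|\nabla u|^2\,d\x\,dt$ is a Carleson measure exactly when $u$ is the Poisson integral of a function in $\BMO$. The estimate for Poisson integrals is due to Fefferman and Stein \cite{FS}, and the representation theorem to Fabes, Johnson, and Neri \cite{FJN}. Both statements were extended to Lipschitz domains in \cite{FN}, and they hold in chord-arc domains by \cite{JK,DJ}; see also \cite{Zhao}. These extensions rely on Harnack chains. Without connectivity assumptions, the sets in which the Fefferman--Stein estimate holds were identified by Hofmann and Le \cite{HL} and by Azzam, Hofmann, Martell, Mourgoglou, and Tolsa \cite{AHMMT}. In another direction, Dziuba\'nski and \L y\.zwa \cite{DL} recently proved the representation theorem for the Dunkl Laplacian in the half-space. In this paper we determine the sets in which both statements hold, for the Dunkl Laplacian and in particular for the ordinary one.

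We begin with the notation. Let $N\geq1$, and let $R\subset\R^{1+N}$ be a finite reduced root system with $\|\alpha\|^2=2$ for $\alpha\in R$. We denote by $\sigma_\alpha$ the reflections, by $G$ the group which they generate, by $R^+$ a positive subsystem, and by $\Ch$ an open Weyl chamber. Let $k$ be a $G$-invariant multiplicity function. Roots of multiplicity zero may be deleted, so we assume that $k>0$. We allow $R=\emptyset$; then $\Ch=\R^{1+N}$ and the operator below is the ordinary Laplacian. The measure and the Laplacian of Dunkl \cite{Dunkl} are
\[
 dw(\x)=w(\x)\,d\x,\qquad w(\x)=\prod_{\alpha\in R^+}|\langle\alpha,\x\rangle|^{2k(\alpha)},
\]
\[
 \Delta_ku(\x)=\Delta u(\x)+2\sum_{\alpha\in R^+}k(\alpha)
 \left(\frac{\partial_\alpha u(\x)}{\langle\alpha,\x\rangle}
 -\frac{u(\x)-u(\sigma_\alpha\x)}{\langle\alpha,\x\rangle^2}\right).
\]
All functions are real-valued. A $C^2$ function on a $G$-invariant open set is called Dunkl harmonic if $\Delta_ku=0$. The energy density associated with $\Delta_k$ is
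\[
 \Gamma(u)=\tfrac12\Delta_k(u^2)-u\Delta_ku
 =|\nabla u|^2+\sum_{\alpha\in R^+}k(\alpha)
 \frac{(u(\x)-u(\sigma_\alpha\x))^2}{\langle\alpha,\x\rangle^2}.
\]

Let $\Omega$ be a $G$-invariant open set with nonempty boundary. It need not be connected. Put $\delta(\x)=\dist(\x,\pO)$, let $\mu$ be the $N$-dimensional Hausdorff measure on $\pO$, and let $d\mu_w=w\,d\mu$. A \emph{boundary ball} is a Euclidean ball centered on $\pO$. We call $\Omega$ \emph{admissible} if, uniformly for all boundary balls $B$ of all radii $r>0$,
\begin{equation}\label{eq:admissible}
 \mu(B)\asymp r^N,\qquad \mu_w(B)\asymp \frac{w(B)}r,
\end{equation}
and $B\cap\Omega$ contains a ball of radius $cr$. The center of such a ball is a \emph{corkscrew point} of $B$. For $R=\emptyset$ these are the background hypotheses of \cite{AHMMT}, in the case of an unbounded boundary. We set
\[
 \|u\|_{**}=\sup_B\left(\frac1{\mu_w(B)}\int_{B\cap\Omega}\delta\,\Gamma(u)\,dw\right)^{1/2},
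\]
where $B$ runs over boundary balls, and we define $\BMO(\mu_w)$ by means of the same balls. Let $\omega^\x$ be the Dunkl harmonic measure of $\Omega$ (see Section~\ref{sec:pre}), and let $Pf(\x)=\int f\,d\omega^\x$. The two statements under discussion are the following.

\begin{enumerate}[(A)]
\item The measures $\omega^\x$ are absolutely continuous with respect to $\mu$. For every $f\in\BMO(\mu_w)$, the integral $Pf$ converges absolutely, is Dunkl harmonic, and satisfies $\|Pf\|_{**}\leq C\|f\|_{\BMO(\mu_w)}$.
\item Every Dunkl harmonic function $u$ in $\Omega$ with $\|u\|_{**}<\infty$ equals $Pf$ for some $f$ with $\|f\|_{\BMO(\mu_w)}\leq C\|u\|_{**}$.
\end{enumerate}

We need three geometric conditions. The boundary is \emph{uniformly rectifiable} if every boundary ball of radius $r$ contains a subset of $\pO$ of measure at least $cr^N$ which lies in a $C$-Lipschitz image of a ball of radius $r$ in $\R^N$. The \emph{weak local John condition} holds if each $\x\in\Omega$ can be joined to every point $\zeta$ of a Borel set $F\subset\pO\cap B(\x,C\delta(\x))$, with $\mu(F)\geq c\delta(\x)^N$, by a path in $\Omega\cup\{\zeta\}$ whose length from $\zeta$ to any of its points $\z$ is at most $C\delta(\z)$. Finally, $\Omega_+=\Omega\cap\Ch$ satisfies the \emph{weak $1$-Poincar\'e inequality} if there are $C,\lambda\geq1$ such that
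\begin{equation}\label{eq:PI}
 \inf_{a\in\R}\int_{B\cap\Omega_+}|v-a|\,d\x\leq Cr\int_{\lambda B\cap\Omega_+}|\nabla v|\,d\x
\end{equation}
for all balls $B$ of radius $r$ centered on $\pO\cap\bCh$ and all bounded, locally Lipschitz $v$ on $\lambda B\cap\Omega_+$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be admissible.
\begin{enumerate}[\rm(i)]
\item Statement {\rm(A)} holds if and only if $\pO$ is uniformly rectifiable and $\Omega$ satisfies the weak local John condition.
\item Statements {\rm(A)} and {\rm(B)} both hold if and only if, in addition, $\Omega_+$ satisfies the weak $1$-Poincar\'e inequality. In this case the function $f$ in {\rm(B)} is the nontangential limit of $u$ almost everywhere.
\end{enumerate}
\end{theorem}

For $R=\emptyset$, part (i) goes back to \cite{HL,AHMMT}. As far as we know, part (ii) is new in that case too. The Poincar\'e inequality does not follow from the other two conditions, as the complement of a hyperplane shows. It is also weaker than the existence of Harnack chains. If a horizontal layer of balls of radius $\eps$ and spacing $4\eps$ is removed from a half-space at height one, then the constants in all three conditions stay bounded as $\eps\to0$, while Harnack chains across the layer become arbitrarily long.

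This distinction disappears when $\R^{1+N}\setminus\overline\Omega$ also has corkscrew points in every boundary ball. We say that $\Omega$ has \emph{Harnack chains modulo $G$} if for every $L$ there is $L'$ with the following property: whenever $B$ is a ball of radius $r$ centered on $\pO\cap\bCh$, any two points of $B\cap\Omega\cap\bCh\cap\{\delta\geq r/L\}$ are joined by a path in $L'B\cap\Omega\cap\bCh\cap\{\delta\geq r/L'\}$.

\begin{corollary}\label{cor:chord-arc}
Let $\Omega$ be admissible and have exterior corkscrews. Then {\rm(B)} holds if and only if $\Omega$ has Harnack chains modulo $G$. For the ordinary Laplacian, {\rm(B)} thus holds if and only if $\Omega$ is a chord-arc domain.
\end{corollary}

In particular, (A) and (B) hold above every $G$-invariant Lipschitz graph over $\R^N$ when $R\subset\{0\}\times\R^N$. For $R\neq\emptyset$ they can hold in disconnected sets, such as $\{|x_0|<|x_1|\}\subset\R^2$ with the reflection $x_1\mapsto-x_1$.

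This example also explains our use of $\Gamma(u)$, which appears in \cite{CHHLW} as the full energy. The Carleson condition of \cite{DL} involves the Dunkl gradient, which satisfies $|\nabla_ku|^2\leq C\Gamma(u)$. In the half-space the two conditions are equivalent for Dunkl harmonic functions, by \cite[Theorem~1.1]{DL} and Theorem~\ref{thm:main}(i). In the double cone, however, $u=\operatorname{sgn}(x_1)|x_1|^{-2k}$ has $\nabla_ku=0$, so (B) would be false with $\nabla_k$.

The proof has three ingredients. First, quantitative absolute continuity of $\omega^\x$ does not depend on $k$, which makes \cite{AHMMT} available. Second, for a uniformly rectifiable boundary the Carleson condition is essentially equivalent to uniform approximability by functions of controlled variation. For bounded harmonic functions such approximations go back to Varopoulos and Garnett \cite[Chapter~VIII]{Garnett}, and were obtained on uniformly rectifiable sets in \cite{HMM}. We use the corona decomposition of \cite{HMM} and an integration by parts in the spirit of \cite{KKPT}. Third, \eqref{eq:PI} says that corkscrew points cannot be separated by boundary balls of small total area. This gives boundary values to the approximants. If it fails, we construct a harmonic function of small Carleson norm which distinguishes two corkscrew points. Traces under a Poincar\'e inequality or a local John condition are studied in \cite{LS,MZ}, and a different characterization of chord-arc domains by connectivity is given in \cite{TT}.

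Section~\ref{sec:pre} contains the preliminaries, and Section~\ref{sec:interior} the interior estimates. The three ingredients are treated in Sections~\ref{sec:measure}, \ref{sec:approx}, and \ref{sec:Poincare}. Theorem~\ref{thm:main} and Corollary~\ref{cor:chord-arc} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

From now on $\Omega$ is admissible. Constants in $\lesssim$ and $\asymp$ depend only on $N$, $R$, $k$, and the constants in the hypotheses in force. Unless stated otherwise, $B$ is a boundary ball and $r$ is its radius.

\subsection{The boundary and the reflection hyperplanes}

We write $\Orb(A)=\bigcup_{g\in G}gA$ and $d(\x,\y)=\min_g\|\x-g\y\|$. \emph{Folding} is the continuous map which sends $\x$ to the point $\x^+$ of its orbit in $\bCh$. It preserves $\Omega$ and $\delta$, and $\|\x^+-\y^+\|=d(\x,\y)$. For $\x\in\Omega$ we fix a nearest boundary point $\hat\x$.

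We decompose $\Omega$ into closed Whitney cubes $I$, of side $\ell(I)$, with $100\diam I\leq\dist(I,\pO)\lesssim\diam I$. The letter $I$ always denotes such a cube. For a set $A$ and a function $\Phi$ on $\Omega$, put
\[
 \size(A)=\sum_{I\cap A\neq\emptyset}\ell(I)^N,\qquad
 \Var(\Phi;A)=\sum_{I\cap A\neq\emptyset}\ell(I)^N\osc_I\Phi .
\]
We also use dyadic cubes $Q\subset\pO$, of side $\ell(Q)$, with the small boundary property: the points of $Q$ within distance $s\ell(Q)$ of $\pO\setminus Q$ have measure at most $Cs^c\mu(Q)$; see \cite[Section~1]{HMM}.

Let $\rho(\x)$ be the distance from $\x$ to the union of the reflection hyperplanes, with $\rho=\infty$ if $R=\emptyset$. For any ball $B$ of radius $r$ and any $\x\in B$,
\begin{equation}\label{eq:volume}
 \frac{w(B)}{|B|}\asymp\prod_{\alpha\in R^+}(|\langle\alpha,\x\rangle|+r)^{2k(\alpha)} .
\end{equation}
In particular, $w\lesssim w(B)/|B|$ on $B$. By \eqref{eq:admissible} and \eqref{eq:volume}, each boundary ball contains a boundary point at which $\rho\gtrsim r$. Hence each dyadic cube $Q$ has a descendant, a fixed number of generations below it, on which $\rho\gtrsim\ell(Q)$. Removing this descendant and iterating, we find $\theta>0$ such that
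\begin{equation}\label{eq:porous}
 \mu(B\cap\{\rho\leq s\})\lesssim(s/r)^\theta r^N,\qquad s>0 .
\end{equation}
Thus, for $s\leq r$, the set $B\cap\{\max(\rho,\delta)\leq2s\}$ is covered by $C(r/s)^{N-\theta}$ boundary balls of radius $Cs$. Summation over dyadic $s$ gives
\begin{equation}\label{eq:walls}
 \size(B\cap\{\rho\leq M\delta\})\leq C_Mr^N,\qquad
 \int_{B\cap\Omega\cap\{\rho>\delta\}}\frac{d\x}{\rho}\lesssim r^N .
\end{equation}

\subsection{Stopping cubes and uniform rectifiability}

For $\x\in\Omega$, let $Q(\x)$ be the dyadic cube containing $\hat\x$ with $\ell(Q(\x))\leq\delta(\x)<2\ell(Q(\x))$. For $M\geq1$, put
\[
 \mathcal N_M(\x)=\{\y\in\Omega:\|\x-\y\|\leq M\min(\delta(\x),\delta(\y))\}.
\]
Given $B$, let $\mathcal Q_B$ consist of the dyadic cubes with side in $[10r,20r)$ which meet $10B$. Let $\Omega_B$ be the set of those $\x$ for which $Q(\x)$ is a subcube of a member of $\mathcal Q_B$. Then $\Omega_B\subset CB$, and $\Omega_B$ contains all Whitney cubes meeting $B$.

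\begin{lemma}\label{lem:stopping}
Let $\mathcal S\supset\mathcal Q_B$ be a family of dyadic subcubes of the members of $\mathcal Q_B$, with $\sum_{Q\in\mathcal S}\mu(Q)\lesssim r^N$. For $\x\in\Omega_B$, let $\pi(\x)$ be the smallest member of $\mathcal S$ of which $Q(\x)$ is a subcube. Then $\pi$ is defined and constant on $\mathcal N_M(\x)$ for all $\x\in\Omega_B$ outside a set of size at most $C_Mr^N$.
\end{lemma}

\begin{proof}
If $\x$ is exceptional, there are $\y\in\mathcal N_M(\x)$ and $Q\in\mathcal S$ such that exactly one of $Q(\x)$, $Q(\y)$ is a subcube of $Q$. Then $\dist(\x,Q)\leq C_M\delta(\x)\leq C_M'\ell(Q)$. Moreover, either $\delta(\x)\geq c_M\ell(Q)$, or $\dist(\x,\pO\setminus Q)\leq C_M\delta(\x)$. By the small boundary property, such points form a set of size at most $C_M\mu(Q)$. It remains to sum over $Q$.
\end{proof}

\begin{theorem}[{\cite[Lemma~2.2]{HMM}}]\label{thm:corona}
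Let $\pO$ be uniformly rectifiable, let $\eta$ be small, and let $K$ be large. The dyadic cubes can be divided into bad cubes and disjoint families $\mathbf S$, called regimes, with the following properties.
\begin{enumerate}[\rm(a)]
\item Each regime has a largest cube, which contains all its members. The regime contains all cubes lying between any of its members and the largest one.
\item The bad cubes and the largest cubes of regimes contained in a given cube $Q$ have total measure at most $C_{\eta,K}\mu(Q)$.
\item For each regime there is an $\eta$-Lipschitz graph $\Sigma_{\mathbf S}$, in suitable coordinates, such that for every $Q\in\mathbf S$, in the ball of radius $K\ell(Q)$ about the center of $Q$, each point of $\pO$ is within $\eta\ell(Q)$ of $\Sigma_{\mathbf S}$, and each point of $\Sigma_{\mathbf S}$ is within $\eta\ell(Q)$ of $\pO$.
\end{enumerate}
\end{theorem}

\subsection{The space BMO}

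By \eqref{eq:volume} and \eqref{eq:porous}, the function $w\mu(B)/\mu_w(B)$ is bounded on $B$, and a small negative power of it has bounded $\mu$-average over $B$. The John--Nirenberg and H\"older inequalities therefore give $\BMO(\mu_w)=\BMO(\mu)$, with equivalent seminorms. We denote the seminorm of $\BMO(\mu)$ by $\|f\|_*$. For $\x\in\Omega$, let $f_\x$ be the $\mu$-average of $f$ over $B(\hat\x,\delta(\x))$. Then
\begin{equation}\label{eq:log}
 |f_\x-f_\y|\lesssim\|f\|_*\log\Bigl(2+\frac{\|\x-\y\|}{\min(\delta(\x),\delta(\y))}\Bigr).
\end{equation}

For a Borel set $E\subset\pO$, put $\mathcal M_E(\x)=\sup_{s>0}s^{-N}\mu(E\cap B(\x,s))$. For $\x\in\Omega$ only radii $s>\delta(\x)$ contribute, so
\begin{equation}\label{eq:max}
 \mathcal M_E(\x)\leq\bigl(1+\|\x-\y\|/\delta(\x)\bigr)^N\mathcal M_E(\y),\qquad \x\in\Omega,\ \y\in\R^{1+N}.
\end{equation}
If $\mu(E)\leq\eta r^N$ with $\eta$ small, we define on $\pO$
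\[
 \varphi_E=\min\Bigl(1,\Bigl(2+\frac{4\log\mathcal M_E}{\log(1/\eta)}\Bigr)_+\Bigr).
\]
The theorem of Coifman and Rochberg \cite{CR} and the weak type $(1,1)$ maximal inequality give
\begin{equation}\label{eq:CR}
 \|\varphi_E\|_*\lesssim\frac1{\log(1/\eta)},\qquad \mu(\{\varphi_E>0\})\lesssim\eta^{1/2}r^N .
\end{equation}
Moreover, $\varphi_E=1$ almost everywhere on $E$, and $\varphi_E=0$ at distance at least $\eta^{1/(2N)}r$ from $E$.

\subsection{Harmonic functions and the Dunkl process}

Let $\y\in\Omega$ and $0<a\leq\delta(\y)/4$. The mean-value formula of Gallardo and Rejeb \cite{GR} provides a probability measure $\nu_{\y,a}$ on $\Orb(\overline{B(\y,a)})$ such that $u(\y)=\int u\,d\nu_{\y,a}$ for every Dunkl harmonic $u$ in $\Omega$. It satisfies
\begin{equation}\label{eq:mean}
 d\nu_{\y,a}\lesssim\frac{dw}{w(B(\y,a))},\qquad \int\|\z-\y\|^2\,d\nu_{\y,a}(\z)\lesssim a^2 .
\end{equation}
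The first bound comes from \cite[Corollary~3.2]{ADH}, as in \cite[proof of Lemma~4.1]{DL}. The second follows from \cite[Theorem~3.1]{GR}, because $\Delta_k\|\cdot-\y\|^2$ is a constant independent of $\y$.

Let $X_t$ be the Dunkl process with generator $\Delta_k$; see \cite{RV,GY}. It is a martingale with $\mathbb E^\x\|X_t-\x\|^2=Ct$, and its jumps are reflections $\sigma_\alpha$. Hence $X_t^+$ is continuous, and so is every continuous $G$-invariant function of $X_t$. Its transition density with respect to $dw$ satisfies \cite[Section~4]{ADH}
\begin{equation}\label{eq:heat}
 h_t(\x,\y)\gtrsim w(B(\x,\sqrt t))^{-1}e^{-C\|\x-\y\|^2/t}.
\end{equation}

Let $\tau$ be the exit time from $\Omega$, which is finite by Lemma~\ref{lem:tail} below. Since $\Omega$ is invariant, $X_\tau\in\pO$. The harmonic measure $\omega^\x$ is the law of $X_\tau$ under $\mathbb P^\x$. A locally bounded function on $\Omega$ is Dunkl harmonic if and only if it has the mean-value property for the exit distributions of $X$ from relatively compact invariant open subsets; see \cite{Hassine} and \cite[Section~2]{GLR}. In particular, $Pf$ is Dunkl harmonic whenever $P|f|$ is locally bounded.

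We write $\omega_0^\x$ for the harmonic measure of Brownian motion with generator $\Delta$. In $B(\x,\rho(\x)/2)$ the process $X$ is such a Brownian motion with drift $O(\rho(\x)^{-1})$ and jump rate $O(\rho(\x)^{-2})$. By Girsanov's theorem, the laws of the two processes started at $\x$ satisfy
\begin{equation}\label{eq:Girsanov}
 \text{total variation distance on the time interval }[0,T]\ \lesssim\ \sqrt T/\rho(\x).
\end{equation}

\section{Interior estimates}\label{sec:interior}

In this section $u$ is Dunkl harmonic in $\Omega$. We put
\[
 e_u(\x)=\left(\frac{\delta(\x)^2}{w(B(\x,\delta(\x)))}\int_{\Orb(B(\x,\delta(\x)/2))}\Gamma(u)\,dw\right)^{1/2}.
\]
The equation $\Delta_ku=0$ gives at once
\begin{equation}\label{eq:Laplacian}
 |\Delta u|\lesssim\Gamma(u)^{1/2}/\rho .
\end{equation}

\begin{lemma}\label{lem:interior}
Let $\x\in\Omega$ and $g\in G$.
\begin{enumerate}[\rm(a)]
\item If $\|\z-\x\|\leq\delta(\x)/4$ and $\rho(\z)\geq c\delta(\x)$, then $\delta(\x)\Gamma(u)(g\z)^{1/2}\leq C_ce_u(\x)$.
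\item If $\|\y-\x\|\leq\delta(\x)/8$, then $|u(\y)-u(\x)|\lesssim e_u(\x)$. Moreover,
\[
 |u(g\x)-u(\x)|\lesssim\bigl(1+\|g\x-\x\|/\delta(\x)\bigr)e_u(\x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By dilation we may assume that $\delta(\x)=1$. Write $e=e_u(\x)$.

(a) We may take $c\leq1$. On $B(\z,c/4)$ we have $\rho\geq c/2$ and $w\asymp_c w(B(\x,1))$. Let $\Theta(\y)$ be the vector formed by all derivatives $\partial_j(u\circ g)(\y)$ and all quotients $(u(g\y)-u(g\sigma_\alpha\y))/\langle\alpha,\y\rangle$. Then $|\Theta|^2\asymp\sum_g\Gamma(u)\circ g$. On this ball, both $\Delta(u\circ g)$ and the gradients of the quotients are bounded by $C_c|\Theta|$. Interior $L^p$ estimates for $\Delta$ thus bound the $W^{1,p}$ norm of $\Theta$ on a smaller ball by its $L^p$ norm, for $1<p<\infty$. Starting from $p=2$ and using the Sobolev embedding finitely many times, we obtain (a).

(b) We may assume that $\x\in\bCh$. The set $K=B(\x,1/4)\cap\Ch$ is convex, and the sets $g\overline K$ cover $\Orb(B(\x,1/4))$. Fix a ball in $K$, with center $\z$ and radius comparable to one, on which $\rho\gtrsim1$. The weight $w$ is log-concave on $gK$. The Poincar\'e inequality for log-concave weights on convex sets \cite{FNT}, together with (a), gives
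\[
 \int_{gK}|u-u(g\z)|\,dw\lesssim e\,w(B(\x,1)).
\]
The element $g$ is a product of at most $|R^+|$ reflections whose hyperplanes separate $\z$ from $g\z$. The successive images of $\z$ under these reflections stay within $C\|g\z-\z\|$ of $\z$. Hence (a) yields $|u(g\z)-u(\z)|\lesssim e\|g\z-\z\|$. With $\nu=\nu_{\y,1/8}$, both bounds in \eqref{eq:mean} now give
\[
 |u(\y)-u(\z)|\lesssim e+e\sum_g\nu(gK)\|g\z-\z\|
 \lesssim e+e\int\|\y'-\y\|\,d\nu(\y')\lesssim e .
\]
This proves the first assertion. Applying it also to $u\circ g$, and using the bound for $u(g\z)-u(\z)$, we get the second.
\end{proof}

\begin{lemma}\label{lem:Caccioppoli}
Suppose that $\osc_Iu\lesssim1$ for every Whitney cube, and that
\begin{equation}\label{eq:jump}
 |u(\x)-u(\sigma_\alpha\x)|\lesssim\log\bigl(2+|\langle\alpha,\x\rangle|/\delta(\x)\bigr),\qquad \x\in\Omega,\ \alpha\in R .
\end{equation}
Then $e_u\lesssim1$.
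\end{lemma}

\begin{proof}
Assume that $\delta(\x)=1$. Let $0\leq\chi\leq1$ be a smooth cutoff supported in $B(\x,3/4)$ and equal to one on $B(\x,1/2)$. The symmetry of $\Delta_k$ gives
\[
 2\int\chi\,\Gamma(u)\,dw=\int(u-u(\x))^2\Delta_k\chi\,dw .
\]
By Taylor's formula $|\Delta_k\chi|\lesssim1$, and $|u-u(\x)|\lesssim1$ on the support of $\chi$. Outside the support, $\Delta_k\chi(\y)$ is the sum of the nonnegative terms $2k(\alpha)\chi(\sigma_\alpha\y)\langle\alpha,\y\rangle^{-2}$. Each of them is supported in $\sigma_\alpha B(\x,3/4)$ and is bounded by $C\min(1,\langle\alpha,\y\rangle^{-2})$. By \eqref{eq:jump}, the integral is at most $Cw(B(\x,1))$. We apply this at every point of the orbit of $\x$.
\end{proof}

\begin{lemma}\label{lem:unweighted}
For every boundary ball,
\[
 \sum_{I\cap B\neq\emptyset}\ell(I)^N\sup_Ie_u^2\lesssim\|u\|_{**}^2\,r^N .
\]
In particular, $e_u\lesssim\|u\|_{**}$ and $\osc_Iu\lesssim\|u\|_{**}$.
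\end{lemma}

\begin{proof}
For a boundary ball $B'$ of radius $r'$, bounded overlap and \eqref{eq:admissible} give
\begin{equation}\label{eq:weighted-sum}
 \sum_{I\cap B'\neq\emptyset}\frac{w(I)}{|I|}\ell(I)^N\sup_Ie_u^2
 \lesssim\int_{\Orb(CB')\cap\Omega}\delta\,\Gamma(u)\,dw
 \lesssim\|u\|_{**}^2\frac{w(B')}{|B'|}r'^N .
\end{equation}
We group the cubes meeting $B$ according to the value of $\max(\rho,\delta)$ at their centers. If this value is at least $r$, then $w(I)/|I|\asymp w(B)/|B|$ by \eqref{eq:volume}, and we use \eqref{eq:weighted-sum} with $B'=B$. The cubes for which it lies in $[s,2s)$, where $s=2^{-j}r$ and $j\geq1$, are covered by $C(r/s)^{N-\theta}$ boundary balls $B'$ of radius $Cs$. For such a cube meeting $B'$, we have $w(I)/|I|\asymp w(B')/|B'|$. Their contribution is therefore at most $C\|u\|_{**}^2(s/r)^\theta r^N$, which is summable in $j$.
\end{proof}

\section{Harmonic measure and Poisson integrals}\label{sec:measure}

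\subsection{Comparison with the classical harmonic measure}

\begin{lemma}\label{lem:tail}
There is $\kappa>0$ such that, for $\x\in\Omega$ and $L\geq1$,
\[
 \mathbb P^\x\bigl(\tau>L\delta(\x)^2\bigr)+\mathbb P^\x\Bigl(\sup_{t\leq\tau}\|X_t-\x\|\geq L\delta(\x)\Bigr)\lesssim L^{-\kappa}.
\]
The same holds for Brownian motion.
\end{lemma}

\begin{proof}
By Bourgain's estimate \cite{Bourgain} for Ahlfors regular boundaries, Brownian motion started at $\z\in\Omega$ hits $\pO$ before time $C\delta(\z)^2$ with probability bounded below. By \eqref{eq:Girsanov}, so does $X$ if $\rho(\z)\geq M_0\delta(\z)$, with $M_0$ large. Let $s\geq\delta(\y)$. There is a boundary ball of radius $cs$ inside $B(\y,3s)$ on which $\rho\geq M_0\delta$. By \eqref{eq:heat}, $X_{s^2}$ lies in this ball with probability bounded below. Hence
\begin{equation}\label{eq:one-step}
 \mathbb P^\y(\tau\leq C_0s^2)\geq c_0,\qquad s\geq\delta(\y).
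\end{equation}

By \eqref{eq:one-step} and Doob's inequality, for a large constant $A$ the continuous process $\delta(X_t)$ reaches $A\delta(X_0)$ before $\tau$ with probability at most $1-c_0/2$. Iterating, we see that it reaches the level $s$ with probability at most $C(\delta(\x)/s)^c$. The probability that it stays below $s$ and $\tau>jC_0s^2$ is at most $(1-c_0)^j$. Taking $s=L^{1/4}\delta(\x)$, we obtain the bound for $\tau$. The other bound follows from Doob's inequality on $[0,L\delta(\x)^2]$.
\end{proof}

We fix $L_0$ such that $B(\x,L_0\delta(\x))$ has measure at least $1/2$ for both $\omega^\x$ and $\omega_0^\x$. Consider the following property of a family of harmonic measures:
\begin{itemize}
\item[(U)] for every $\eps>0$ there is $\eta>0$ such that $\mu(E)\leq\eta\delta(\x)^N$ implies $\omega^\x(E)\leq\eps$.
\end{itemize}
It suffices to check (U) for invariant sets $E$, since $\mu(\Orb(E))\leq|G|\mu(E)$.

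\begin{proposition}\label{prop:U}
The Dunkl harmonic measure satisfies {\rm(U)} if and only if $\pO$ is uniformly rectifiable and $\Omega$ satisfies the weak local John condition.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.3]{AHMMT}, the two geometric conditions together are equivalent to the local weak-$A_\infty$ property
\[
 \omega_0^\x(E)\leq C\bigl(\mu(E)/\mu(B)\bigr)^c\omega_0^\x(2B),\qquad E\subset B,\ \x\in\Omega\setminus4B .
\]
This property implies (U) for $\omega_0$: we cover $\pO\cap B(\x,L\delta(\x))$ by boundary balls of radius $\delta(\x)/10$ and use Lemma~\ref{lem:tail}. Conversely, (U) and Bourgain's estimate show that each subset of $\pO\cap B(\hat\x,10\delta(\x))$ of sufficiently large relative $\mu$-measure has $\omega_0^\x$-measure bounded below. This is the criterion of Bennewitz and Lewis for the weak-$A_\infty$ property; see \cite{BL} and \cite[Lemma~3.2]{HL}.

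It remains to prove that (U) passes from either of $\omega$, $\omega_0$ to the other. Denote them, in either order, by $\omega_1$ and $\omega_2$, and assume (U) for $\omega_1$.

We first claim that for every $M\geq1$ there is $L$ such that each $\x\in\Omega\cap\bCh$ is joined to a point $\y$ with $\rho(\y)\geq M\delta(\y)$ by a path in
\[
 \Omega\cap\bCh\cap B(\x,L\delta(\x))\cap\{\delta>\delta(\x)/L\}.
\]
Suppose that this fails at $\x$, and normalize $\delta(\x)=1$. Let $U$ be the orbit of the component of $\Omega\cap\{\delta>1/L,\ d(\cdot,\x)<L\}$ which contains $\x$. By folding paths, we see that $\rho\leq M\delta$ on $\overline U$. If $L$ is large, the process defining $\omega_1$ leaves $U$ at a point with $\delta=1/L$ with probability at least $1/2$. Hence
\[
 \omega_1^\x(\{\rho\leq(M+L_0)/L\})\geq1/4 .
\]
By Lemma~\ref{lem:tail}, the part of this set in $B(\x,L_1)$ has harmonic measure at least $1/8$, for a fixed $L_1$. By \eqref{eq:porous}, its $\mu$-measure is at most $C_ML^{-\theta}$. This contradicts (U) for large $L$, and the claim follows.

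Now put
\[
 \beta=\lim_{\eta\to0}\sup\{\omega_2^\x(E):\x\in\Omega,\ E\text{ invariant},\ \mu(E)\leq\eta\delta(\x)^N\},
\]
and suppose that $\beta>0$. By \eqref{eq:Girsanov} and Lemma~\ref{lem:tail}, there is $M$ such that $|\omega_1^\y(E)-\omega_2^\y(E)|\leq\beta/4$ for all $E$ whenever $\rho(\y)\geq M\delta(\y)$. Take $L$ from the claim, and let $\eps>0$. Consider $\x\in\Omega\cap\bCh$, normalized by $\delta(\x)=1$, the corresponding point $\y$, and an invariant set $E$ with $\mu(E)\leq\eta$. If $\eta$ is small, the invariant harmonic function
\[
 v(\z)=\beta+\eps-\omega_2^\z(E)
\]
is nonnegative on $\{\delta\geq1/(4L)\}$, and $v(\y)\geq\beta/2$.

By \eqref{eq:mean}, or by its classical counterpart, the mean-value measure of radius $1/8$ at $\x$ gives mass at least $1/2$ to $\{\rho\geq c\}$. Thus $v(\z)\leq2v(\x)$ at some $\z\in B(\x,1/4)\cap\Ch$ with $\rho(\z)\geq c$. Translate the path from $\x$ to $\y$ by the distance $1/(2L)$ in a fixed direction of $\Ch$, and join its ends to $\z$ and $\y$ by segments. On the resulting path $\delta\geq1/(2L)$ and $\rho\gtrsim1/L$. On invariant functions $\Delta_k$ is the Laplacian with a drift of size $O(1/\rho)$. The classical Harnack inequality therefore gives $v(\x)\geq c_L\beta$, with $c_L$ independent of $\eps$. Hence $\beta\leq\beta+\eps-c_L\beta$, which is false for small $\eps$.
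\end{proof}

\subsection{Poisson integrals of BMO functions}

A function has nontangential limit $a$ at $\zeta\in\pO$ if it tends to $a$ as $\x\to\zeta$ within each of the sets $\{\x\in\Omega:\|\x-\zeta\|<L\delta(\x)\}$.

\begin{proposition}\label{prop:Poisson}
Assume that $\omega$ satisfies {\rm(U)}.
\begin{enumerate}[\rm(a)]
\item There is $c>0$ such that $\omega^\x(E)\lesssim(\mu(E)/\delta(\x)^N)^c$ for every Borel set $E$.
\item If $f\in\BMO(\mu)$, then $Pf$ is Dunkl harmonic, has nontangential limit $f$ almost everywhere, and
\begin{equation}\label{eq:Poisson-average}
 \int|f-f_\x|\,d\omega^\x\lesssim\|f\|_* .
\end{equation}
\item A bounded Dunkl harmonic function with nontangential limit zero almost everywhere vanishes identically.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $E$ is nonempty, relatively open, and invariant. Let
\[
 E'=\{\zeta\in\pO:\mathcal M_E(\zeta)>K\mathcal M_E(\x)\},\qquad K>2^N .
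\]
For $\zeta\in B(\x,s)$, radii larger than $s$ contribute at most $2^N\mathcal M_E(\x)$ to $\mathcal M_E(\zeta)$. The weak type inequality for $E\cap B(\x,2s)$ thus gives $\mu(E'\cap B(\x,s))\lesssim s^N/K$. By Lemma~\ref{lem:tail} and (U), we may fix $K$, independent of $\x$ and $E$, such that $\omega^\x(E')\leq1/4$.

Put $K'=2(1+L_0)^NK$. If $\mathcal M_E(\y)\geq K'\mathcal M_E(\x)$, then $E'$ contains $\pO\cap B(\y,L_0\delta(\y))$ by \eqref{eq:max}, so $\omega^\y(E')\geq1/2$. Consequently, the continuous process $\mathcal M_E(X_t)$ reaches $K'\mathcal M_E(\x)$ before $\tau$ with probability at most $1/2$. By the strong Markov property, it reaches $K'^j\mathcal M_E(\x)$ with probability at most $2^{-j}$. If $X_\tau\in E$, then $\mathcal M_E(X_t)\gtrsim1$ for $t$ close to $\tau$, because $E$ is open and invariant. Since $\mathcal M_E(\x)\leq\mu(E)/\delta(\x)^N$, this proves (a).

(b) Let $\|f\|_*\leq1$. We use Lemma~\ref{lem:tail} outside $B(\x,L\delta(\x))$, and (a) with the John--Nirenberg inequality inside this ball. This gives
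\[
 \omega^\x(\{|f-f_\x|>t\})\lesssim L^{-\kappa}+L^Ce^{-ct}.
\]
With $L=e^{c't}$ and $c'$ small, the right-hand side decays exponentially. This proves \eqref{eq:Poisson-average}, and hence the harmonicity. Let $\x$ tend nontangentially to a Lebesgue point $\zeta$ of $f$. Then $f_\x\to f(\zeta)$, and Lemma~\ref{lem:tail} and (a) give $\omega^\x(\{|f-f(\zeta)|>t\})\to0$ for each $t>0$. The exponential bound allows us to integrate in $t$.

(c) Let $v$ be such a function, and fix $\x$ and $\eps>0$. By (a) and Egorov's theorem, there is a set $F$ with $\omega^\x(\pO\setminus F)<\eps$ such that $v\to0$ uniformly on
\[
 A=\{\y\in\Omega:\dist(\y,F)<L_0\delta(\y)\}
\]
as $\delta(\y)\to0$. For $\y\notin A$ we have $\omega^\y(\pO\setminus F)\geq1/2$. Let $\tau_s$ be the first time at which $\delta(X_t)=s$, where $s<\delta(\x)$. Then $\mathbb P^\x(X_{\tau_s}\notin A)\leq2\eps$. Letting $s\to0$ in $v(\x)=\mathbb E^\x v(X_{\tau_s})$, we obtain $|v(\x)|\leq2\eps\|v\|_\infty$.
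\end{proof}

\section{An approximation criterion for the Carleson condition}\label{sec:approx}

In this section $\pO$ is uniformly rectifiable. We say that $u$ is \emph{$(\eps,A)$-approximable} if for every boundary ball $B$ there is a function $\Phi$ on $\Omega$ with
\[
 |u-\Phi|\leq\eps\quad\text{in }\Omega,\qquad \Var(\Phi;B)\leq Ar^N .
\]

\begin{theorem}\label{thm:approx}
Let $u$ be Dunkl harmonic in $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $\|u\|_{**}\leq1$, then $u$ is $(\eps,C_\eps)$-approximable for every $0<\eps\leq1$.
\item If $u$ is $(1,1)$-approximable and satisfies \eqref{eq:jump}, then $\|u\|_{**}\lesssim1$.
\end{enumerate}
\end{theorem}

\subsection{Flat charts}

For a Euclidean dyadic cube $P\subset\R^N$, let $W_P=\overline P\times[\ell(P)/2,\ell(P)]$. A \emph{tree} with top $P_0$ is a family $\mathcal T\ni P_0$ of dyadic subcubes of $P_0$ which contains all cubes between $P_0$ and any of its members. Its \emph{exits} are the children of its members which do not belong to it. They are pairwise disjoint. Put $D_{\mathcal T}=\bigcup_{P\in\mathcal T}W_P$. The boundary of $D_{\mathcal T}$ in the open half-space lies in the boundaries of the boxes $P\times(0,\ell(P))$, where $P$ is the top or an exit. Hence
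\begin{equation}\label{eq:tree-boundary}
 \sum_{P:\,W_P\cap\partial D_{\mathcal T}\neq\emptyset}|P|\lesssim|P_0| .
\end{equation}

Let $A$ be an $\eta$-Lipschitz function on $\R^N$, with $\eta$ small, and let $\phi_t$ be a smooth, compactly supported approximate identity. We use the standard change of variables
\[
 \Psi(y,t)=(y,H(y,t)),\qquad H(y,t)=t+\phi_t*A(y).
\]
It is a smooth $2$-bi-Lipschitz map of $\R^N\times(0,\infty)$ onto the region above the graph of $A$. The entries of $t\nabla^2H$ are convolutions of $\nabla A$ with dilates of test functions of integral zero. Therefore
\begin{equation}\label{eq:H-Carleson}
 \int_0^{\ell(P)}\int_Pt|\nabla^2H|^2\,dy\,dt\lesssim|P| .
\end{equation}
A \emph{chart} is such a map followed by an isometry of $\R^{1+N}$.

\begin{lemma}\label{lem:charts}
For every boundary ball $B$ there are a set $Z$ with $\size(Z)\lesssim r^N$, charts $\Psi_i$, and trees $\mathcal F_i$ with tops $P_i$, such that $\sum_i|P_i|\lesssim r^N$ and the following holds. The cells $\Psi_i(W_P)$, $P\in\mathcal F_i$, cover $\Omega_B\setminus Z$, have disjoint interiors, and lie in $\Omega_B\cap\{\rho>\delta\}$. On each of them $\delta\asymp\ell(P)$.
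\end{lemma}

\begin{proof}
Fix a large $M=M(N)$, and apply Theorem~\ref{thm:corona} with $K\gg M$ and $\eta$ small. Let $\mathcal S$ consist of $\mathcal Q_B$ and of those subcubes of its members which are bad or are the largest cubes of regimes. With $\pi$ as in Lemma~\ref{lem:stopping}, put $\Omega_Q=\{\pi=Q\}$ for $Q\in\mathcal S$. If $Q$ is bad, then $Q(\x)=Q$ on $\Omega_Q$, so $\size(\Omega_Q)\lesssim\mu(Q)$. Otherwise, $Q(\x)$ belongs to the regime of $Q$ for all $\x\in\Omega_Q$.

Let $Z$ be the set of those $\x\in\Omega_B$ for which $\mathcal N_M(\x)$ is not contained in $\Omega_Q\cap\{\rho>\delta\}$ for any $Q\in\mathcal S$ belonging to a regime. By Lemma~\ref{lem:stopping} and \eqref{eq:walls}, $\size(Z)\lesssim r^N$.

Fix $Q\in\mathcal S$ belonging to a regime $\mathbf S$, and a chart $\Psi$ onto one of the two sides of $\Sigma_{\mathbf S}$. If $\x\in\Omega_Q$, then the distances to $\pO$ and to $\Sigma_{\mathbf S}$ differ by at most $\eta\delta(\x)$ throughout $B(\x,M\delta(\x))$. In particular, $\x\notin\Sigma_{\mathbf S}$. Let $\mathcal F$ consist of all $P$ such that $\Psi(W_P)$ contains a point $\x\in\Omega_Q\setminus Z$. If $P\in\mathcal F$ has parent $P'$, then $\delta\asymp\ell(P)$ on the connected set $\Psi(W_P\cup W_{P'})$. For $M$ large, this set is contained in $\mathcal N_M(\x)$, and hence in $\Omega_Q\cap\{\rho>\delta\}$.

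The cubes of $\mathcal F$ have bounded sides, so $\mathcal F$ splits into trees whose tops have parents outside $\mathcal F$. For such a parent $P'$ we have $\Psi(W_{P'})\subset Z\cap\Omega_Q$. The sets $\Omega_Q$ are disjoint. Thus the tops, taken over all $Q$ and both sides, have total measure at most $C\size(Z)$.
\end{proof}

For a tree $\mathcal T\subset\mathcal F_i$ and a Dunkl harmonic function $u$, write $U=u\circ\Psi_i$ and
\[
 E(\mathcal T)=\int_{D_{\mathcal T}}t|\nabla U|^2\,dy\,dt,\qquad
 F(\mathcal T)=\int_{D_{\mathcal T}}t|(\Delta u)\circ\Psi_i|\,dy\,dt .
\]

\begin{lemma}\label{lem:identity}
Let $\mathcal T\subset\mathcal F_i$ be a finite tree with top $P_0$. Suppose that $|U-c|\leq m$ and $t|\nabla U|\leq b$ on $D_{\mathcal T}$, for some $c\in\R$. Put $V=(U-c)^2$ and
\[
 J=\sum_{P\text{ exit}}\int_PV(y,\ell(P))\,dy-\int_{P_0}V(y,\ell(P_0))\,dy .
\]
Then there is a number $E'\asymp E(\mathcal T)$ such that
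\[
 |J-E'|\lesssim m\Bigl(b|P_0|+F(\mathcal T)+\sqrt{E(\mathcal T)|P_0|}\Bigr).
\]
\end{lemma}

\begin{proof}
In the coordinates $(y,t)$, the Euclidean derivatives become $\partial_{y_j}-(H_{y_j}/H_t)\partial_t$ and $H_t^{-1}\partial_t$. With $a=(1+|\nabla_yH|^2)/H_t^2\asymp1$, we obtain
\[
 \frac ta\,\bigl(\Delta(u-c)^2\bigr)\circ\Psi_i
 =\partial_t(t\partial_tV-V)+\sum_{j=1}^N\partial_{y_j}(t\,\mathbf b_j\cdot\nabla V)+O\bigl(t|\nabla^2H||\nabla V|\bigr),
\]
where the vector fields $\mathbf b_j$ are bounded. We integrate over $D_{\mathcal T}$. The left-hand side gives $E'+O(mF(\mathcal T))$, where $E'=2\int ta^{-1}|\nabla u|^2\circ\Psi_i$. The term $-\partial_tV$ gives $J$. The other exact derivatives give boundary integrals bounded by $Cmb|P_0|$, by \eqref{eq:tree-boundary}. The last term is estimated by the Cauchy--Schwarz inequality and \eqref{eq:H-Carleson}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

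Fix $B$ and apply Lemma~\ref{lem:charts}. In both parts $\osc_Iu\lesssim1$ and $e_u\lesssim1$, by Lemma~\ref{lem:unweighted} in (i), and by approximability and Lemma~\ref{lem:Caccioppoli} in (ii). Lemma~\ref{lem:interior}(a), \eqref{eq:Laplacian}, and \eqref{eq:walls} then give
\begin{equation}\label{eq:F}
 t|\nabla U|\lesssim e_u\circ\Psi_i\lesssim1\quad\text{on }D_{\mathcal F_i},\qquad
 \sum_iF(\mathcal F_i)\lesssim r^N .
\end{equation}
Note that each Whitney cube meets boundedly many cells, all of comparable size.

(i) By Lemma~\ref{lem:unweighted} and \eqref{eq:F}, $\sum_iE(\mathcal F_i)\lesssim r^N$. Let $b=c_1\eps$, with $c_1$ small. Call $P\in\mathcal F_i$ \emph{rough} if $t|\nabla U|>b$ somewhere on $W_P$. For the same reason, the rough cubes have total measure at most $C_\eps r^N$.

We divide the remaining cubes into trees, working downwards. Let $P_0$ be a maximal cube of $\mathcal F_i$ which is neither rough nor already assigned, and let $c_{\mathcal T}$ be a value of $U$ on $W_{P_0}$. Let $\mathcal T$ be the largest tree in $\mathcal F_i$ with top $P_0$ which has no rough cubes and satisfies $|U-c_{\mathcal T}|\leq\eps$ on $D_{\mathcal T}$. Call an exit of $\mathcal T$ \emph{active} if it belongs to $\mathcal F_i$ and is not rough. On the box of an active exit $|U-c_{\mathcal T}|\geq\eps/2$, whereas $|U-c_{\mathcal T}|\lesssim b$ on $W_{P_0}$. Lemma~\ref{lem:identity}, applied to finite truncations of $\mathcal T$, gives
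\[
 \eps^2\sum_{P\text{ active}}|P|\lesssim b^2|P_0|+E(\mathcal T)+\eps\Bigl(b|P_0|+F(\mathcal T)+\sqrt{E(\mathcal T)|P_0|}\Bigr).
\]
For $c_1$ small enough, it follows that
\[
 \sum_{P\text{ active}}|P|\leq\tfrac12|P_0|+C_\eps\bigl(E(\mathcal T)+F(\mathcal T)\bigr).
\]
Every top is one of the cubes $P_i$, a child of a rough cube, or an active exit of an earlier tree. Summing a geometric series over the generations, we see that the tops have total measure at most $C_\eps r^N$.

Put $\Phi=c_{\mathcal T}$ on $\Psi_i(D_{\mathcal T})$, choosing any of the available values on common boundaries, and put $\Phi=u$ elsewhere. Then $|u-\Phi|\leq\eps$ and $\osc_I\Phi\lesssim1$. If a cube $I$ meets $B$, then $\Phi$ is constant on $I$ unless $I$ meets $Z$, the cell of a rough cube, or one of the sets $\Psi_i(\partial D_{\mathcal T})$. By \eqref{eq:tree-boundary}, $\Var(\Phi;B)\leq C_\eps r^N$.

(ii) Let $\Phi$ be an approximant for a ball $CB\supset\Omega_B$. We divide each $\mathcal F_i$ into trees as before, now with no rough cubes and with the condition $|U-c_{\mathcal T}|\leq m$, where $m$ is a large constant. Suppose that an exit $P$ of $\mathcal T$ belongs to $\mathcal F_i$. Then $|U-c_{\mathcal T}|\geq m-C$ on the upper face of $W_P$. For $m$ large, $\Phi\circ\Psi_i$ therefore varies by at least one along the chain of boxes $W_{P'}$ with $P\subsetneq P'\subset P_0$. Since exits are disjoint,
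\[
 \sum_{P\in\mathcal F_i\text{ exit of }\mathcal T}|P|\leq\sum_{P'\in\mathcal T}|P'|\osc_{\Psi_i(W_{P'})}\Phi .
\]
Hence the tops of all trees have total measure at most $Cr^N+C\Var(\Phi;CB)\lesssim r^N$. Lemma~\ref{lem:identity}, with $J\leq m^2|P_0|$, gives $E(\mathcal T)\lesssim|P_0|+F(\mathcal T)$, first for finite truncations and then in general. Thus the integral of $\delta|\nabla u|^2\,d\x$ over all cells is at most $Cr^N$.

On the cells $\rho>\delta$, so \eqref{eq:jump} gives $\delta(\Gamma(u)-|\nabla u|^2)\lesssim1/\rho$, and \eqref{eq:walls} applies. On each cube meeting $Z$ we use $\int_I\delta\,\Gamma(u)\,dw\lesssim w(I)/\ell(I)$. Since $w\lesssim w(B)/|B|$ on $CB$, we conclude that
\[
 \int_{B\cap\Omega}\delta\,\Gamma(u)\,dw\lesssim\frac{w(B)}{|B|}\,r^N\asymp\mu_w(B).
\]
This completes the proof. \qed

\section{The Poincar\'e inequality and boundary values}\label{sec:Poincare}

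We shall use \eqref{eq:PI} in the following geometric form.
\begin{itemize}
\item[(S)] For every $L\geq1$ there are $\lambda\geq1$ and $\eta>0$ with the following property. Let $B$ be a ball of radius $r$ centered on $\pO\cap\bCh$, let $\x,\y\in B\cap\Omega\cap\bCh\cap\{\delta\geq r/L\}$, and let $B_i$ be boundary balls whose radii satisfy $\sum_ir_i^N\leq\eta r^N$. Then $\x$ and $\y$ are joined by a path in $\lambda B\cap\Omega\cap\bCh$ which avoids all the $B_i$.
\end{itemize}
By invariance, neither (S) nor \eqref{eq:PI} depends on the choice of the chamber.

Assume (S), and let $B$, $\x$, $\y$ be as above. For a function $\Phi$ on $\Omega\cap\bCh$, let $\mathcal W_t$ be the family of cubes $I$ such that $\Phi$ takes on $I\cap\bCh$ both a value at most $t$ and a value greater than $t$. If $\Phi(\x)\leq t<\Phi(\y)$, then every path from $\x$ to $\y$ in $\Omega\cap\bCh$ meets a cube of $\mathcal W_t$. Each Whitney cube lies in a boundary ball of comparable radius, so
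\begin{equation}\label{eq:cut}
 \sum_{I\in\mathcal W_t,\ I\cap\lambda B\neq\emptyset}\ell(I)^N\geq c_Lr^N .
\end{equation}
Integration in $t$ gives
\begin{equation}\label{eq:two-point}
 |\Phi(\x)-\Phi(\y)|\leq C_Lr^{-N}\sum_{I\cap\lambda B\neq\emptyset}\ell(I)^N\osc_{I\cap\bCh}\Phi .
\end{equation}

\begin{lemma}\label{lem:PI}
The set $\Omega_+$ satisfies the weak $1$-Poincar\'e inequality if and only if {\rm(S)} holds.
\end{lemma}

\begin{proof}
Assume \eqref{eq:PI} with dilation factor $\lambda_0$, and take $\lambda=2\lambda_0$. The balls $B_i$ form a locally finite family in $\Omega$. The function
\[
 \psi=\inf_i\min\bigl(1,\dist(\cdot,2B_i)/r_i\bigr)
\]
is locally Lipschitz in $\Omega$, and $\int_\Omega|\nabla\psi|\lesssim\eta r^N$. If $\eta$ is small, then $\psi=1$ on $B(\x,r/(2L))$ and on $B(\y,r/(2L))$. Let $U$ be the path component of $\lambda B\cap\Omega\cap\bCh\setminus\bigcup_i\overline{B_i}$ containing $\x$. Then $v=\psi\mathbf 1_U$ is locally Lipschitz on $\lambda B\cap\Omega_+$. If $\y\notin U$, then $v=1$ on $B(\x,r/(2L))\cap\Ch$ and $v=0$ on $B(\y,r/(2L))\cap\Ch$. Inequality \eqref{eq:PI} for $2B$ gives $(r/L)^{N+1}\lesssim\eta r^{N+1}$, which is false for small $\eta$.

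Conversely, assume (S). Let $v$ be given on $CB\cap\Omega_+$, with $C$ large, and let $\Phi(\x)$ be its average over $B(\x,\delta(\x)/4)\cap\Ch$. If $\x_I$ is the center of $I$, put $I^*=B(\x_I,\delta(\x_I)/2)\cap\Ch$. The Poincar\'e inequality on this convex set gives
\[
 \ell(I)^N\osc_{I\cap\bCh}\Phi+\frac1{\ell(I)}\int_{I\cap\Ch}|v-\Phi|\lesssim\int_{I^*}|\nabla v| .
\]
Fix a folded corkscrew point $\x_B$ of $B$. Given $\x\in B\cap\Omega_+$, we may take $\hat\x\in\bCh$. We pass from $\x$ to $\x_B$ through folded corkscrew points of the balls $B(\hat\x,2^{-j}r)$ with $2^{-j}r\geq\delta(\x)$. Applying \eqref{eq:two-point} at each step, we get
\[
 |\Phi(\x)-\Phi(\x_B)|\lesssim\sum_{j\geq0}(2^{-j}r)^{-N}\int_{B(\x,C2^{-j}r)\cap\Omega_+}|\nabla v|
 \lesssim\int_{CB\cap\Omega_+}\frac{|\nabla v(\y)|}{\|\x-\y\|^N}\,d\y .
\]
Integrating in $\x$ and adding the estimates for $v-\Phi$, we obtain \eqref{eq:PI}.
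\end{proof}

The next result does not use the weak local John condition.

\begin{proposition}\label{prop:trace}
Suppose that $\pO$ is uniformly rectifiable and that {\rm(S)} holds. Let $u$ be Dunkl harmonic with $\|u\|_{**}<\infty$. Then $u$ has a nontangential limit $f$ almost everywhere, and
\[
 \|f\|_*+\sup_{\x\in\Omega}|u(\x)-f_\x|\lesssim\|u\|_{**}.
\]
\end{proposition}

\begin{proof}
Assume that $\|u\|_{**}\leq1$. We first show that
\begin{equation}\label{eq:u-two-point}
 |u(\x)-u(\y)|\leq C_L,\qquad \x,\y\in B\cap\Omega\cap\{\delta\geq r/L\}.
\end{equation}
We may assume that $\x\in\bCh$. Then $\|\y^+-\x\|\leq2r$, so $|u(\y)-u(\y^+)|\leq C_L$ by Lemma~\ref{lem:interior}(b). Both $\x$ and $\y^+$ lie in the ball of radius $3r$ about the folded center of $B$. They are compared by means of \eqref{eq:two-point} and Theorem~\ref{thm:approx}(i) with $\eps=1$.

For $\zeta\in\pO\cap\bCh$, a large $a$, and $0<h\leq r$, put
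\[
 \mathcal K_{a,h}(\zeta)=\{\x\in\Omega\cap\bCh:\|\x-\zeta\|<\min(a\delta(\x),h)\}.
\]
This cone contains a folded corkscrew point of $B(\zeta,s)$ for each $s\leq h$. Therefore any two of its points are linked by a finite sequence of its points, in which consecutive terms lie in a set $B(\zeta,s)\cap\{\delta\geq s/(2a)\}$ with $s\leq h$.

Take $\lambda$ from (S) with $L=2a$, and let $\Phi$ be an $\eps$-approximant of $u$ for the ball $2\lambda B$. Let $A_t$ be the set of $\zeta\in B\cap\pO\cap\bCh$ for which $t$ lies strictly between the infimum and the supremum of $\Phi$ on $\mathcal K_{a,h}(\zeta)$. For $\zeta\in A_t$, inequality \eqref{eq:cut} holds for some ball $B(\zeta,s)$ with $s\leq h$. The cubes occurring in it lie in $B(\zeta,2\lambda s)$. By the Vitali covering lemma,
\[
 \mu(A_t)\leq C_a\sum_{I\in\mathcal W_t,\ I\cap2\lambda B\neq\emptyset,\ \ell(I)\leq\lambda h}\ell(I)^N .
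\]
Integrating in $t$, we get
\begin{equation}\label{eq:cone}
 \int_{B\cap\bCh}\osc_{\mathcal K_{a,h}(\zeta)}\Phi\,d\mu(\zeta)
 \leq C_a\sum_{I\cap2\lambda B\neq\emptyset,\ \ell(I)\leq\lambda h}\ell(I)^N\osc_I\Phi .
\end{equation}

The right-hand side tends to zero with $h$, since $\Var(\Phi;2\lambda B)<\infty$. Thus the limiting oscillation of $u$ in these cones is at most $2\eps$ almost everywhere. By \eqref{eq:porous}, almost every $\zeta$ lies in an open chamber. Since $\eps$, $a$, $B$, and the chamber are arbitrary, $u$ has a nontangential limit $f$ almost everywhere.

Now use \eqref{eq:cone} with $\eps=1$, $h=r$, and $a$ fixed, and sum over the chambers. Together with \eqref{eq:u-two-point}, this gives
\[
 \int_B|f-u(\x)|\,d\mu\leq C_Lr^N,\qquad \x\in2B\cap\Omega\cap\{\delta\geq r/L\}.
\]
Both estimates of the proposition follow.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

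We need one more property of Poisson integrals.

\begin{lemma}\label{lem:P-approx}
If $\omega$ satisfies {\rm(U)}, then $Pf$ is $(C\|f\|_*,C\|f\|_*)$-approximable for every $f\in\BMO(\mu)$.
\end{lemma}

\begin{proof}
Let $\|f\|_*\leq1$ and fix $B$. Starting from $\mathcal Q_B$, select in each chosen cube $Q$ the maximal subcubes on which the average of $f$ differs from $f_Q$ by more than a large constant. They occupy at most half of $Q$, so the resulting family $\mathcal S$ satisfies the hypothesis of Lemma~\ref{lem:stopping}. Put $\Phi(\x)=f_{\pi(\x)}$ on $\Omega_B$, and $\Phi=Pf$ elsewhere. By \eqref{eq:Poisson-average} and \eqref{eq:log}, $|Pf-\Phi|\lesssim1$ and $\osc_I\Phi\lesssim1$. Lemma~\ref{lem:stopping} with $M=1$ then gives $\Var(\Phi;B)\lesssim r^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{prop:U}, we have to show that (A) is equivalent to (U). Assume (U), and let $\|f\|_*\leq1$. Absolute continuity and harmonicity are given by Proposition~\ref{prop:Poisson}. The function $Pf$ satisfies \eqref{eq:jump}, by \eqref{eq:Poisson-average} and \eqref{eq:log}. Lemma~\ref{lem:P-approx} and Theorem~\ref{thm:approx}(ii) give $\|Pf\|_{**}\lesssim1$.

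For the converse we adapt the argument of \cite{DKP,HL}. Assume (A), normalize $\delta(\x)=1$, and let $s>0$ be small. Let $\y_1$ be the point of the segment $[\x,\hat\x]$ with $\delta(\y_1)=s$. Since $N\geq1$, there is a path of bounded length from $\x$ to $\pO$ which avoids $B(\hat\x,1)$. Let $\y_2$ be its first point with $\delta=s$. Then $\|\y_1-\y_2\|>1/2$.

Let $\mu(E)\leq\eta$, and put $E_j=E\setminus B(\y_j,1/4)$, so that $E=E_1\cup E_2$. For small $\eta$, the function $\varphi_{E_j}$ vanishes on $B(\y_j,1/8)$. Hence $P\varphi_{E_j}(\y_j)\lesssim s^\kappa$ by Lemma~\ref{lem:tail}. We apply Lemma~\ref{lem:unweighted} along the path from $\x$ to $\y_j$, and use (A) and \eqref{eq:CR}. This yields
\[
 \omega^\x(E_j)\leq P\varphi_{E_j}(\x)\leq Cs^\kappa+\frac{C_s}{\log(1/\eta)} .
\]
Choosing first $s$ and then $\eta$, we obtain (U).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
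By part (i), we may assume that $\pO$ is uniformly rectifiable and that (U) holds. By Lemma~\ref{lem:PI}, we have to show that (B) is equivalent to (S).

Assume (S), and let $u$ be Dunkl harmonic with $\|u\|_{**}<\infty$. Let $f$ be given by Proposition~\ref{prop:trace}. By Proposition~\ref{prop:Poisson}(b), the function $u-Pf$ is bounded and has nontangential limit zero almost everywhere. By Proposition~\ref{prop:Poisson}(c), $u=Pf$. This proves (B).

Now assume (B). Fix $L$, let $\eta$ be small, and put $\gamma=1/\log(1/\eta)$. Suppose that the conclusion of (S), with $\lambda=1/\eta$, fails for $B=B(\xi,r)$, points $\x,\y$, and balls $B_i$. We shall obtain a contradiction when $\eta$ is small in terms of $L$.

The set $E=\pO\cap\Orb(\bigcup_i3B_i)$ has measure at most $C\eta r^N$. Define $\varphi_E$ with $C\eta$ in place of $\eta$, and put
\[
 f(\zeta)=\min\Bigl(1-\varphi_E(\zeta),\ \Bigl(2-4\gamma\log\frac{d(\zeta,\xi)}r\Bigr)_+\Bigr).
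\]
This function is invariant, $0\leq f\leq1$, and $\|f\|_*\lesssim\gamma$. If $\z\in B_i\cap\Omega$, then $f_\z=0$. If $d(\z,\xi)\geq r/\eta$, then $f_\z\lesssim\eta^{N/2}$, because $f$ vanishes where $d(\cdot,\xi)\geq\eta^{-1/2}r$. Finally, $f_\x\geq1-C_L\eta^{1/2}$ by \eqref{eq:CR}. By \eqref{eq:Poisson-average}, the invariant function $h=Pf$ satisfies, for small $\eta$,
\[
 h(\x)\geq\tfrac34,\qquad h\leq C_1\gamma\quad\text{on }\Omega\cap\Bigl(\bigcup_iB_i\cup\{d(\cdot,\xi)\geq r/\eta\}\Bigr).
\]
Let $U$ be the orbit of the component of $\{h>C_1\gamma\}$ containing $\x$. Then $\y\notin U$. Indeed, otherwise we could fold a path in this component from $\x$ to the orbit of $\y$, and obtain a path as required in (S).

Put $v=(h-C_1\gamma)\mathbf 1_U$. The process $h(X_t)$ is a bounded continuous martingale on $[0,\tau)$, and $\mathbf 1_U(X_t)$ is constant on every time interval on which $h(X_t)>C_1\gamma$. Hence the limit $v_\infty=\lim_{t\uparrow\tau}v(X_t)$ exists almost surely. The function
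\[
 u(\z)=\mathbb E^\z v_\infty
\]
is invariant and Dunkl harmonic, and $0\leq u\leq h$. Let $T$ be the first time before $\tau$ at which $h(X_t)\leq C_1\gamma$, with $T=\infty$ if there is none. Optional stopping gives $v(\z)=\mathbb E^\z[v_\infty;T=\infty]$. Therefore
\begin{equation}\label{eq:u-v}
 0\leq u(\z)-v(\z)=\mathbb E^\z[u(X_T);T<\infty]\leq C_1\gamma .
\end{equation}

We claim that $u$ is $(C\gamma,C\gamma)$-approximable. Given a boundary ball, let $\Phi$ be the approximant of $h$ from Lemma~\ref{lem:P-approx}. Since $\osc_Ih\lesssim\gamma$, there is $C_2$ such that $\Phi\leq C_2\gamma$ on every Whitney cube meeting $\{h\leq C_1\gamma\}$. On all other Whitney cubes $\mathbf 1_U$ is constant. Hence $\Phi'=(\Phi-C_2\gamma)_+\mathbf 1_U$ satisfies $\osc_I\Phi'\leq\osc_I\Phi$ for every $I$. By \eqref{eq:u-v}, $|u-\Phi'|\lesssim\gamma$. This proves the claim.

Since $u$ is invariant, \eqref{eq:jump} is trivial, and Theorem~\ref{thm:approx}(ii) gives $\|u\|_{**}\lesssim\gamma$. By (B), $u=P\tilde f$ with $\|\tilde f\|_*\lesssim\gamma$. Then \eqref{eq:Poisson-average} and \eqref{eq:log} give $|u(\x)-u(\y)|\leq C_L\gamma$. On the other hand, \eqref{eq:u-v} shows that $u(\x)\geq3/4-C_1\gamma$ and $u(\y)\leq C_1\gamma$. This is a contradiction for small $\eta$.
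\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chord-arc}]
With corkscrews on both sides, $\omega_0$ has the weak-$A_\infty$ property by \cite{DJ,BL}. Hence $\pO$ is uniformly rectifiable and the weak local John condition holds, by \cite{AHMMT}. Thus (B) is equivalent to (S). Harnack chains modulo $G$ imply (S), since boundary balls of radius less than $r/L'$ do not meet $\{\delta\geq r/L'\}$.

Conversely, assume (S), and let $B$, $\x$, $\y$ be as in that condition. Apply Theorem~\ref{thm:corona} with a large $K$ and a small Lipschitz constant. Let $\eps$ be small. By the packing condition and \eqref{eq:porous}, there is a dyadic $s\in[\eps r,\eps^{1/2}r]$ with the following property: the cubes of side $s$ which meet $2\lambda B$, and which are bad or meet $\{\rho\leq Ks\}$, have total measure at most $C_Lr^N/\log(1/\eps)$. For $\eps=\eps(L)$ small, (S) gives a path from $\x$ to $\y$ avoiding the balls of radius $Ks$ about the centers of these cubes.

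Let $\z$ be a point of the path with $\delta(\z)\leq s$. The cube of side $s$ containing $\hat\z$ then belongs to a regime and is far from the reflection hyperplanes. Near $\z$, at scale $s$, the boundary lies in a thin neighborhood of a Lipschitz graph. Because there are both interior and exterior corkscrews, exactly one of the two sides of this neighborhood lies in $\Omega$. Consequently, the set $\Omega\cap B(\z,10s)\cap\{\delta\geq s\}$ meets $B(\z,5s)$ and lies in a single path component of
\[
 2\lambda B\cap\Omega\cap\bCh\cap\{\delta>s/4\}.
\]
We assign this component to $\z$. To a point of the path with $\delta(\z)>s$ we assign the component containing it. The assignment is locally constant along the path, so $\x$ and $\y$ lie in the same component. This gives Harnack chains modulo $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski, A. Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019).

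\bibitem{AHMMT} J. Azzam, S. Hofmann, J. M. Martell, M. Mourgoglou, X. Tolsa, \emph{Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem}, Invent. Math. 222 (2020); arXiv:1907.07102.

\bibitem{BL} B. Bennewitz, J. L. Lewis, \emph{On weak reverse H\"older inequalities for nondoubling harmonic measures}, Complex Var. Theory Appl. 49 (2004).

\bibitem{Bourgain} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure in higher dimension}, Invent. Math. 87 (1987).

\bibitem{CHHLW} Y. Chen, Y. Han, Y. Han, J. Li, L. Wu, \emph{Local area integrals and Fefferman--Stein inequalities in the Dunkl setting}, arXiv:2608.23735.

\bibitem{CR} R. R. Coifman, R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980).

\bibitem{DJ} G. David, D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. 39 (1990).

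\bibitem{DKP} M. Dindo\v s, C. Kenig, J. Pipher, \emph{BMO solvability and the $A_\infty$ condition for elliptic operators}, J. Geom. Anal. 21 (2011).

\bibitem{Dunkl} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989).

\bibitem{DL} J. Dziuba\'nski, R. \L y\.zwa, \emph{Poisson representations of Dunkl harmonic functions satisfying a Carleson condition}, arXiv:2610.10956.

\bibitem{FJN} E. B. Fabes, R. L. Johnson, U. Neri, \emph{Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $\mathcal L_{p,\lambda}$}, Indiana Univ. Math. J. 25 (1976).

\bibitem{FN} E. B. Fabes, U. Neri, \emph{Dirichlet problem in Lipschitz domains with BMO data}, Proc. Amer. Math. Soc. 78 (1980).

\bibitem{FS} C. Fefferman, E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972).

\bibitem{FNT} V. Ferone, C. Nitsch, C. Trombetti, \emph{A remark on optimal weighted Poincar\'e inequalities for convex domains}, Rend. Lincei Mat. Appl. 23 (2012).

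\bibitem{GR} L. Gallardo, C. Rejeb, \emph{A new mean value property for harmonic functions relative to the Dunkl-Laplacian operator and applications}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{GY} L. Gallardo, M. Yor, \emph{A chaotic representation property of the multidimensional Dunkl processes}, Ann. Probab. 34 (2006).

\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GLR} P. Graczyk, T. Luks, M. R\"osler, \emph{On the Green function and Poisson integrals of the Dunkl Laplacian}, Potential Anal. 48 (2018).

\bibitem{Hassine} K. Hassine, \emph{Potential theory associated with the Dunkl Laplacian}, arXiv:1511.06638.

\bibitem{HL} S. Hofmann, P. Le, \emph{BMO solvability and absolute continuity of harmonic measure}, J. Geom. Anal. 28 (2018); arXiv:1607.00418.

\bibitem{HMM} S. Hofmann, J. M. Martell, S. Mayboroda, \emph{Uniform rectifiability, Carleson measure estimates, and approximation of harmonic functions}, Duke Math. J. 165 (2016); arXiv:1408.1447.

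\bibitem{JK} D. Jerison, C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982).

\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher, T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000).

\bibitem{LS} P. Lahti, N. Shanmugalingam, \emph{Trace theorems for functions of bounded variation in metric spaces}, J. Funct. Anal. 274 (2018).

\bibitem{MZ} M. Mourgoglou, T. Zacharopoulos, \emph{Varopoulos extensions in domains with Ahlfors-regular boundaries and applications to boundary value problems for elliptic systems with $L^\infty$ coefficients}, arXiv:2303.10717.

\bibitem{RV} M. R\"osler, M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. Appl. Math. 21 (1998).

\bibitem{TT} O. Tapiola, X. Tolsa, \emph{Connectivity conditions and boundary Poincar\'e inequalities}, arXiv:2205.11667.

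\bibitem{Zhao} Z. Zhao, \emph{BMO solvability and the $A_\infty$ condition of the elliptic measure in uniform domains}, arXiv:1602.00717.

\end{thebibliography}

\end{document}
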